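\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Trop}{Trop}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[The total curvature equality for tropical hypersurfaces]{A Short Proof of the Total Curvature Equality for Non-singular Tropical Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14T20, 14P05; Secondary 52B20}
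\keywords{Logarithmic Gauss map, total curvature, amoebas, real tropical hypersurfaces}

\begin{abstract}
Bertrand, L\'opez de Medrano and Risler proved that a non-singular real tropical hypersurface has the largest real total curvature that its complex total curvature allows. We give a short elementary proof of this theorem, in which no solution of a polynomial system is constructed, deformed or counted. We prove the following:
\begin{enumerate}
\item By the subadditivity of $|\sin|$, the logarithmic Gauss map of the approximating hypersurface has only real points over the real directions, except for a set of directions of volume $O(t^\nu)$.
\item The equality of curvatures follows at once, with an error term.
\item Two further direct computations give the common value and show that it agrees with the polyhedral total curvature.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

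The total curvature of the real part of a smooth real algebraic hypersurface is at most a universal multiple of that of its complex part \cite{Ris03}. Bertrand, L\'opez de Medrano and Risler carried this bound over to amoebas and, in the limit, to tropical hypersurfaces. Their main theorem \cite[Theorem 4.10]{BLR} says that the bound is attained whenever $f$ is a non-singular tropical polynomial coming from a real family $F_t$:
\begin{equation}\label{Eq:Main}
\frac{\sigma_{2n}}{\sigma_n}\int_{V^\RR(f)}|k|=\int_{V(f)}|K| .
\end{equation}
Before the limit, equality is rare. For curves it characterises the simple Harnack curves \cite{PR}. In higher dimension, a projective hypersurface transverse to the coordinate strata has a totally real logarithmic Gauss map only if it is a hyperplane \cite{BMRS}.

Both sides of (\ref{Eq:Main}) come from averaging over the fibres of the logarithmic Gauss map of $\{F_t=0\}$. The left side counts the real points of a fibre, and the right side counts all of them. The proof in \cite{BLR} finds the two numbers separately. The complex one is given by Bernstein's theorem, after a study of the face systems. The real one is found for a single simplex by a parity argument, and a solution is then deformed at each vertex, uniformly over compact sets of directions. This count-and-compare scheme is also that of Sturmfels' earlier theorem that a regular unimodular triangulation yields polynomial systems with only real solutions (\cite[Corollary 2.4]{Stu94}, see also \cite{Sot}).

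Our observation is that neither number is needed. It is enough to show that a point with a real normal direction is itself real, unless that direction is exceptional. The equations of a fibre are linear in the monomials of $F_t$, and the claim comes out of their imaginary parts in a few lines. We obtain:
\begin{enumerate}
\item An explicit thin neighbourhood of finitely many hyperplanes that contains every exceptional direction (Proposition~\ref{Prop:Real}).
\item Equality (\ref{Eq:Main}), with a relative error $O(t^\nu)$ before the limit (Theorem~\ref{Thm:Main}). The proof uses no root count, no non-degeneracy condition at infinity and no implicit function theorem.
\item The value of the two sides (Subsection~\ref{Subsec:Value}) and its agreement with the polyhedral total curvature (Section~\ref{Sec:Polyhedral}).
\end{enumerate}

The definitions and the limit statements are those of \cite{BLR}. Lemma~\ref{Lem:Dominant} is a quantitative form of the well-known degeneration of a toric variety to a union of coordinate subspaces, and its proof adapts the usual one (\cite[Theorem 8.3]{Stu96}, see also \cite{GSZ}). The bound $|\sin j\theta|\le j|\sin\theta|$ is a classical way to keep the zeros of a real function of one variable on the real axis. We do not know of an earlier use of it for the present question. The degree computed in Subsection~\ref{Subsec:Value} is classical too (\cite{Kou76}, \cite[Lemma 2]{Mik00}). We reprove it, by a localisation in the spirit of \cite{Stu94} and \cite{BLR}, only to keep the paper self-contained.

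\smallskip
Section 2 sets up the notation and attaches coordinates to each simplex of the dual triangulation.

\smallskip
Section 3 compares the two curvatures of an amoeba in terms of the exceptional directions.

\smallskip
Section 4 bounds the set of these directions, proves the main theorem, and then computes the common value.

\smallskip
Section 5 deals with the polyhedral total curvature, and Section 6 with the Gauss--Bonnet formula.

\section{Preliminaries}

\subsection{Volumes}

We write $\sigma_j$ for the volume of the unit $j$-sphere. Thus $\vol(\RR\PP^n)=\sigma_n/2$ and $\vol(\CC\PP^n)=\sigma_{2n+1}/2\pi$.

\subsection{Non-singular tropical hypersurfaces}

Let $\KK_\RR$ be the field of real locally convergent generalised Puiseux series. A non-zero $c\in\KK_\RR$ is a real function of small $t>0$, asymptotic to a non-zero constant times $t^{-\val(c)}$. Consider
\[
F=\sum_{\alpha\in\E}c_\alpha x^\alpha\in\KK_\RR[x_1,\dots,x_{n+1}],\qquad c_\alpha\neq0 .
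\]
Evaluating the coefficients at $t$ gives a real polynomial $F_t$, with zero set $V(F_t)\subset(\CC^*)^{n+1}$ and real zero set $\RR V(F_t)$. The tropicalisation $f=\Trop F$ is
\[
f(\omega)=\max_{\alpha\in\E}\,\bigl(\val(c_\alpha)+\alpha\cdot\omega\bigr),
\]
and $V(f)$ is its corner locus. For each $\omega$, take the convex hull of the exponents that attain the maximum. These cells subdivide the Newton polytope $\triangle$ of $F$, dually to $V(f)$. We assume that $\dim\triangle=n+1$. Otherwise $V(f)$ has no vertex, the Gauss map below takes its values in a hyperplane, and all our curvatures vanish.

One calls $f$ \textbf{non-singular} if every maximal cell is a simplex of volume $1/(n+1)!$. There are then $r=(n+1)!\vol(\triangle)$ such simplices, one for each vertex of $V(f)$.

\subsection{Coordinates attached to a simplex}\label{Subsec:Coordinates}

Suppose that $f$ is non-singular. We replace each exponent $\alpha$ by $a=(1,\alpha)\in\ZZ^{n+2}$, and call $A$ the resulting set and $m$ its cardinality. Let $\T$ be the family of vertex sets $S\subset A$ of the $r$ simplices. Every $S\in\T$ is a \emph{basis of the lattice} $\ZZ^{n+2}$. We write $\lambda_s$, $s\in S$, for the coordinate forms of this basis, leaving their dependence on $S$ implicit.

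For $z=(z_0,x)\in(\CC^*)^{n+2}$ put $u_a=c_a(t)z^a$ and
\begin{equation}\label{Eq:Phi}
\Phi(z)=\sum_{a\in A}u_a\,a
=z_0\Bigl(F_t,\;x_1\frac{\partial F_t}{\partial x_1},\dots,x_{n+1}\frac{\partial F_t}{\partial x_{n+1}}\Bigr)(x).
\end{equation}
Expanding in a basis $S\in\T$ gives two identities, one additive and one multiplicative:
\begin{align}
\lambda_s(\Phi(z))&=u_s+\sum_{a\notin S}\lambda_s(a)\,u_a &&(s\in S),\label{Eq:Add}\\
u_a&=e_{a,S}(t)\prod_{s\in S}u_s^{\lambda_s(a)} &&(a\in A).\label{Eq:Mult}
\end{align}
Here $e_{a,S}=c_a\prod_{s}c_s^{-\lambda_s(a)}$ is real, and equals $1$ if $a\in S$.

If $a\notin S$, then $\val(e_{a,S})<0$. To see this, let $\omega$ be the vertex of $V(f)$ dual to $S$, and let $w=(-f(\omega),\omega)$. The only lattice points of the simplex are its vertices, so $\val(c_a)+a\cdot w$ is zero on $S$ and negative on $A\setminus S$. Its vanishing on $S$ also shows that it equals $\val(e_{a,S})$.

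Fix $\nu>0$ such that $m\nu<-\val(e_{a,S})$ whenever $a\notin S$, and put
\[
\epsilon=t^\nu,\qquad C=\max_{S\in\T}\;\sum_{a\in A}\sum_{s\in S}|\lambda_s(a)|\;\ge 1 .
\]
We always take $t$ so small that no $c_a(t)$ vanishes and
\begin{equation}\label{Eq:Small}
C\epsilon\le\tfrac12,\qquad |e_{a,S}(t)|\le\epsilon^m\quad(S\in\T,\ a\notin S).
\end{equation}

\section{Total curvature of amoebas}

In this section $F_t$ is any real polynomial whose differential does not vanish on $V(F_t)$. Its logarithmic Gauss map is
\[
\gamma_t:V(F_t)\to\CC\PP^n,\qquad
x\mapsto\Bigl[x_1\frac{\partial F_t}{\partial x_1}:\dots:x_{n+1}\frac{\partial F_t}{\partial x_{n+1}}\Bigr].
\]
The amoeba $\A(F_t)$ and the real amoeba $\A^\RR(F_t)$ are the images of $V(F_t)$ and $\RR V(F_t)$ under $x\mapsto(\log_t|x_i|)_i$. Their total curvatures, as defined in \cite[Section 3]{BLR}, are
\begin{align*}
\int_{\A^\RR(F_t)}|k|&=\int_{\RR\PP^n}\#\bigl(\gamma_t^{-1}(\xi)\cap\RR V(F_t)\bigr)\,d\xi,\\
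\int_{\A(F_t)}|K|&=\frac{\pi\sigma_{2n}}{\sigma_{2n+1}}\int_{\CC\PP^n}\#\gamma_t^{-1}(\xi)\,d\xi .
\end{align*}
The first is the usual total absolute Gaussian curvature, taken orthant by orthant.

We need one standard fact: over the complement of an algebraic hypersurface of $\CC\PP^n$, all the fibres of $\gamma_t$ have the same finite cardinality $d_t\ge0$, the degree of $\gamma_t$ (\cite[Proposition 7.16]{Har}, applied to each component of $V(F_t)$).

Call $\xi\in\RR\PP^n$ \textbf{exceptional} if $\gamma_t^{-1}(\xi)$ contains a non-real point. The exceptional directions form a semi-algebraic set. Let $\mu_t$ be its volume divided by $\vol(\RR\PP^n)$.

\begin{prop}\label{Prop:Compare}
We have $\int_{\A(F_t)}|K|=d_t\,\sigma_{2n}/2$ and
\[
(1-\mu_t)\int_{\A(F_t)}|K|\;\le\;\frac{\sigma_{2n}}{\sigma_n}\int_{\A^\RR(F_t)}|k|\;\le\;\int_{\A(F_t)}|K| .
\]
\end{prop}

\begin{proof}
An algebraic hypersurface has measure zero in $\CC\PP^n$, which gives the first formula. Its trace on $\RR\PP^n$ has measure zero too. So for almost every $\xi\in\RR\PP^n$ the fibre has $d_t$ points, and they are all real unless $\xi$ is exceptional. Hence $\int_{\A^\RR(F_t)}|k|$ lies between $(1-\mu_t)d_t\sigma_n/2$ and $d_t\sigma_n/2$.
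\end{proof}

The inequality on the right is the universal inequality of \cite{BLR}.

\section{Total curvature of non-singular tropical hypersurfaces}

\subsection{The equality}

\begin{defi}\label{Def:Curvatures}
Let $f=\Trop F$, with $V(F_t)$ smooth for small $t$. The real and complex total curvatures of the tropical hypersurface are
\[
\int_{V^\RR(f)}|k|=\limsup_{t\to0}\int_{\A^\RR(F_t)}|k|,\qquad
\int_{V(f)}|K|=\limsup_{t\to0}\int_{\A(F_t)}|K| .
\]
\end{defi}

In \cite{BLR} the complex curvature of the amoeba is first shown to be constant for small $t$, and that constant is taken as the definition. We do not need the constancy to prove (\ref{Eq:Main}), and we recover it in Corollary~\ref{Cor:Value}.

For the rest of this section $f$ is non-singular and $t$ satisfies (\ref{Eq:Small}). For $S\in\T$ and $s\in S$ put $\ell_s(\beta)=\lambda_s(0,\beta)$. This is a non-zero linear form on $\RR^{n+1}$, whose kernel is parallel to the facet opposite to $s$. The theorem rests on the fact that exceptional directions are close to these kernels.

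\begin{prop}\label{Prop:Real}
The hypersurface $V(F_t)$ is smooth. If $[\beta]\in\RR\PP^n$ is exceptional, then for some $S\in\T$
\[
\min_{s\in S}|\ell_s(\beta)|\le4C^2\epsilon\,\max_{s\in S}|\ell_s(\beta)| .
\]
\end{prop}

We first show that at each point the monomials that matter belong to one simplex.

\begin{lemma}\label{Lem:Dominant}
Let $z\in(\CC^*)^{n+2}$ and $M=\max_a|u_a|$. There is $S\in\T$ such that $|u_a|\le\epsilon M$ for all $a\notin S$. For this $S$,
\begin{equation}\label{Eq:Estimate}
|\lambda_s(\Phi(z))-u_s|\le C\epsilon M\quad(s\in S),\qquad
\max_{s\in S}|\lambda_s(\Phi(z))|\ge M/2 .
\end{equation}
\end{lemma}

\begin{proof}
Rescale $z_0$ so that $M=1$. Let $I=\{a:|u_a|>\epsilon\}$ and $p=\sum_{a\in I}a$. The simplices cover $\triangle$, so there is $S\in\T$ with $\lambda_s(p)\ge0$ for all $s\in S$. The product of the identities (\ref{Eq:Mult}) over $a\in I$ gives
\[
\epsilon^m<\prod_{a\in I}|u_a|=\prod_{a\in I\setminus S}|e_{a,S}(t)|\;\prod_{s\in S}|u_s|^{\lambda_s(p)}\le\prod_{a\in I\setminus S}|e_{a,S}(t)| .
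\]
By (\ref{Eq:Small}) this forces $I\subset S$. The first estimate in (\ref{Eq:Estimate}) now follows from (\ref{Eq:Add}). The second follows from the first, since $|u_s|=1$ for some $s\in S$ and $C\epsilon\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Real}]
By (\ref{Eq:Estimate}) the map $\Phi$ never vanishes, so $V(F_t)$ is smooth.

Let $x\in V(F_t)$ be a non-real point with $\gamma_t(x)=[\beta]$, where $\beta$ is a real vector. By (\ref{Eq:Phi}) we can choose $z_0$ so that $\Phi(z)=(0,\beta)$. After multiplying $z_0$ and $\beta$ by the same positive number, we have $M=1$. Take $S$ from Lemma~\ref{Lem:Dominant}.

For $w\in\CC^*$ put $\rho(w)=|\sin\arg w|$, so that $|\operatorname{Im}w|=\rho(w)|w|$. Then
\[
\rho(ww')\le\rho(w)+\rho(w'),\qquad\rho(1/w)=\rho(w),\qquad\rho(w)=0\iff w\in\RR .
\]
Choose $s\in S$ for which $\rho(u_s)$ is largest. Since $S$ is a lattice basis, each $x_i$ is a real multiple of a Laurent monomial in $(u_{s'})_{s'\in S}$. As $x$ is not real, $\rho(u_s)>0$. By (\ref{Eq:Mult}), $\rho(u_a)\le C\rho(u_s)$ for every $a\in A$.

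The left side of (\ref{Eq:Add}) is the real number $\ell_s(\beta)$. Taking imaginary parts, we get
\[
\rho(u_s)\,|u_s|\le\sum_{a\notin S}|\lambda_s(a)|\,\rho(u_a)\,|u_a|\le C^2\epsilon\,\rho(u_s),
\]
and so $|u_s|\le C^2\epsilon$. By (\ref{Eq:Estimate}), $|\ell_s(\beta)|\le2C^2\epsilon$, whereas $\max_{s'\in S}|\ell_{s'}(\beta)|\ge1/2$.
\end{proof}

The main theorem follows.

\begin{thm}\label{Thm:Main}
Let $F\in\KK_\RR[x_1,\dots,x_{n+1}]$ have a non-singular tropicalisation $f$. As $t\to0$,
\[
\frac{\sigma_{2n}}{\sigma_n}\int_{\A^\RR(F_t)}|k|=\bigl(1-O(t^\nu)\bigr)\int_{\A(F_t)}|K| .
\]
In particular,
\[
\frac{\sigma_{2n}}{\sigma_n}\int_{V^\RR(f)}|k|=\int_{V(f)}|K| .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:Real}, every exceptional direction lies within $O(\epsilon)$ of one of the hyperplanes $\{\ell_s=0\}\subset\RR\PP^n$. These are finite in number and do not depend on $t$. Hence $\mu_t=O(t^\nu)$, and Proposition~\ref{Prop:Compare} applies.
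\end{proof}

\subsection{The common value}\label{Subsec:Value}

The proof of the equality is complete. To evaluate its two sides we need the degree of $\gamma_t$. This is a case of Kouchnirenko's theorem, but Lemma~\ref{Lem:Dominant} also gives it directly.

\begin{prop}\label{Prop:Degree}
For small $t$, the degree $d_t$ equals $r=(n+1)!\vol(\triangle)$.
\end{prop}

\begin{proof}
Choose $b^0=(0,\beta^0)$ with $|\lambda_s(b^0)|\ge3$ for all $S\in\T$ and $s\in S$. Let $U$ be the set of $b=(0,\beta)$, $\beta\in\CC^{n+1}$, such that $|\lambda_s(b-b^0)|<1$ for all $S$ and $s$. It is bounded and open in $\{0\}\times\CC^{n+1}$, and does not contain $0$. For $b\in U$, forgetting $z_0$ is a bijection from $\Phi^{-1}(b)$ to $\gamma_t^{-1}([\beta])$. So it suffices to show that, for small $t$, every $b\in U$ has exactly $r$ preimages under $\Phi$.

For $S\in\T$ the functions $(u_s)_{s\in S}$ are coordinates on $(\CC^*)^{n+2}$. Let $D_S$ be the polydisc given in these coordinates by $|u_s-\lambda_s(b^0)|\le2$. On $D_S$ we have $|u_s|\ge1$. So by (\ref{Eq:Mult}) the $u_a$ with $a\notin S$ tend to zero uniformly on $D_S$, together with their first derivatives. For small $t$ this has two consequences. First, $S=\{a:|u_a|\ge1\}$ at each point of $D_S$, so the $D_S$ are pairwise disjoint. Second, for every $b\in U$ the map
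\[
(u_s)_{s\in S}\longmapsto\Bigl(\lambda_s(b)-\sum_{a\notin S}\lambda_s(a)u_a\Bigr)_{s\in S}
\]
is a contraction of $D_S$ into itself. By (\ref{Eq:Add}), its fixed point is the unique solution of $\Phi(z)=b$ in $D_S$.

Conversely, if $\Phi(z)=b\in U$, then (\ref{Eq:Estimate}) gives $S\in\T$ with
\[
|u_s-\lambda_s(b)|\le2C\epsilon\max_{s'\in S}|\lambda_{s'}(b)|\qquad(s\in S).
\]
For small $t$ the right side is less than $1$ throughout $U$, so $z\in D_S$.
\end{proof}

Together with Proposition~\ref{Prop:Compare} and Theorem~\ref{Thm:Main}, this gives the following.

\begin{cor}\label{Cor:Value}
For small $t$,
\[
\int_{\A(F_t)}|K|=r\,\frac{\sigma_{2n}}2,\qquad
\int_{\A^\RR(F_t)}|k|=r\,\frac{\sigma_n}2-O(t^\nu).
\]
Thus both upper limits in Definition~\ref{Def:Curvatures} are limits and depend only on $\vol(\triangle)$. The complex total curvature is the constant used as a definition in \cite{BLR}.
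\end{cor}

\section{Polyhedral total curvature}\label{Sec:Polyhedral}

\subsection{Definition and statement}

We recall the definition from \cite[Section 5]{BLR}. Let $f$ be non-singular and let $\vartheta:\E\to\{\pm1\}$ be a distribution of signs, for example the signs of the $c_\alpha(t)$ for small $t$. To the orthant indexed by $\eta\in\ZZ_2^{n+1}$ corresponds the distribution $\vartheta_\eta(\alpha)=(-1)^{\eta\cdot\alpha}\vartheta(\alpha)$.

For $S\in\T$ and $\varphi:S\to\{\pm1\}$, let $\Gamma_\varphi\subset\{0\}\times\RR^{n+1}\cong\RR^{n+1}$ be the cone generated by the edges $p-q$ with $\varphi(p)=1$ and $\varphi(q)=-1$. Let $\kappa(\varphi)$ be the volume of its trace on the unit sphere. For constant $\varphi$ the cone is $\{0\}$ and $\kappa(\varphi)=0$.

The vertex dual to $S$ appears in the orthant $\eta$ of the real tropical hypersurface $V^\RR_\vartheta(f)$ exactly when $\varphi=\vartheta_\eta|_S$ is not constant. Up to an isometry, $\Gamma_\varphi$ is then the cone spanned by the oriented normals of the facets at that vertex. The \textbf{polyhedral total curvature} is
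\[
\int_{V^\RR_\vartheta(f)}|k^p|=\sum_{S\in\T}\;\sum_{\eta\in\ZZ_2^{n+1}}\kappa(\vartheta_\eta|_S).
\]

\begin{prop}\label{Prop:Polyhedral}
For every $S\in\T$ and every $\vartheta$, we have $\sum_\eta\kappa(\vartheta_\eta|_S)=\sigma_n/2$.
\end{prop}

Summing over $S$ and using Corollary~\ref{Cor:Value}, we recover the comparison of \cite{BLR}.

\begin{cor}
If $f$ is non-singular, then for every $\vartheta$
\[
\int_{V^\RR_\vartheta(f)}|k^p|=r\,\frac{\sigma_n}2=\int_{V^\RR(f)}|k| .
\]
\end{cor}

\subsection{Proof of Proposition~\ref{Prop:Polyhedral}}

As in \cite{BLR}, the point is that
\begin{equation}\label{Eq:Cone}
\Gamma_\varphi=\{\beta\in\RR^{n+1}:\varphi(s)\ell_s(\beta)\ge0\text{ for all }s\in S\}.
\end{equation}
An explicit formula replaces the study of the facets of $\Gamma_\varphi$ made there. The generators $p-q$ clearly satisfy the inequalities. Conversely, let $\beta\neq0$ satisfy them and put $b_s=\ell_s(\beta)$. Then $(0,\beta)=\sum_s b_s\,s$, and the first coordinate gives $\sum_s b_s=0$. Let $p$ run over the positive vertices and $q$ over the negative ones. Then $B=\sum_pb_p=\sum_q|b_q|$ is positive, and
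\[
(0,\beta)=\sum_{p,q}\frac{b_p\,|b_q|}{B}\,(p-q)\in\Gamma_\varphi .
\]

By (\ref{Eq:Cone}), a vector on none of the hyperplanes $\{\ell_s=0\}$ lies in exactly one cone $\Gamma_\varphi$. Hence $\sum_\varphi\kappa(\varphi)=\sigma_n$, the sum being over all $\varphi:S\to\{\pm1\}$. Moreover $\kappa(-\varphi)=\kappa(\varphi)$.

Fix $s_0\in S$. A pair $\pm\varphi$ amounts to a choice of the $n+1$ signs $\varphi(s)\varphi(s_0)$, $s\ne s_0$. Passing from $\vartheta$ to $\vartheta_\eta$ multiplies these signs by $(-1)^{\eta\cdot(s-s_0)}$. The edges $s-s_0$ form a basis modulo $2$, so each pair $\pm\varphi$ comes from exactly one $\eta$ (an observation going back to \cite{It97}). The sum over $\eta$ is therefore half of $\sigma_n$. \qed

\smallskip
Only the independence of the edges modulo $2$ was used, so the proposition also holds for the elementary simplices of \cite{BLR}.

\section{Complement}

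A generic hypersurface $V\subset(\CC^*)^{n+1}$ with Newton polytope $\triangle$ has Euler characteristic $\chi(V)=(-1)^n(n+1)!\vol(\triangle)$, by Khovanskii's formula \cite{Kho78}. The signed complex curvature is $K=(-1)^n|K|$. For non-singular $f$, Corollary~\ref{Cor:Value} therefore gives back the Gauss--Bonnet formula of \cite{BLR}:
\[
\int_{V(f)}K=\frac{\sigma_{2n}}2\,\chi(V).
\]

\end{document}
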